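# Global regular solutions of Kolmogorov's two-equation model: large turbulent data, small BMO velocity, and the range κ₂ ≤ 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosewski and Kubica proved global regularity for Kolmogorov's model on a three-dimensional torus when $\kappa_2>1/2$, $\omega_0$ is small, and all three unknowns are $H^2$-close to constants. We remove every smallness assumption on $\omega_0$ and $b_0$. The velocity need only be small in BMO, below a threshold that depends on $\omega_0,b_0$ only through pointwise bounds. We also reach the endpoint $\kappa_2=1/2$ and show that our conditions are essentially optimal for the resulting decay law. Below $1/2$ that law fails. There we construct open sets of global solutions with a different law, $b\sim t^{-2}$.

## 1. Introduction

Let $\Omega=\prod_{i=1}^3\mathbb R/L_i\mathbb Z$ with $L_3=\max_i L_i$. Functions on $\Omega$ are identified with periodic functions on $\mathbb R^3$. We study
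$$
\begin{aligned}
v_t+v\cdot\nabla v-2\nu\operatorname{div}(\mu Dv)+\nabla p&=0,\qquad \operatorname{div}v=0,\\
\omega_t+v\cdot\nabla\omega-\kappa_1\operatorname{div}(\mu\nabla\omega)&=-\kappa\omega^2,\\
b_t+v\cdot\nabla b-\kappa_3\operatorname{div}(\mu\nabla b)&=-b\omega+\kappa_4\mu|Dv|^2 .
\end{aligned}\tag{1}
$$
Here $\mu=b/\omega$ and $Dv$ is the symmetric gradient. The coefficients $\nu=\nu_0$, $\kappa_1$, $\kappa=\kappa_2$, $\kappa_3$, $\kappa_4$ are arbitrary positive numbers.

Write $U=(v,\omega,b)$. Data $U_0\in H^2$ are *admissible* if $\operatorname{div}v_0=0$, $\int_\Omega v_0=0$, and
$$0<\omega_-\le\omega_0\le\omega_+,\qquad 0<b_-\le b_0\le b_+$$
for some constants $\omega_\pm,b_\pm$. A *regular solution* on $[0,T)$ belongs to $L^2_{loc}([0,T);H^3)\cap H^1_{loc}([0,T);H^1)$ and has $\omega,b>0$. This is the class used in [KK2]. Set
$$
\underline\omega=\frac{\omega_-}{1+\kappa\omega_-t},\quad
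\overline\omega=\frac{\omega_+}{1+\kappa\omega_+t},\quad
\beta=\frac{b_-}{(1+\kappa\omega_+t)^{1/\kappa}},\quad
m=\frac{\beta}{\overline\omega},\quad \tau(t)=\int_0^t m,
$$
$$R=\omega_+^2/b_-,\qquad k=2\pi/L_3,\qquad \lambda=2\nu k^2 .$$
We use $\|f\|_{BMO}^2=\sup_{\mathbb B}|\mathbb B|^{-1}\int_{\mathbb B}|f-f_{\mathbb B}|^2$, where $\mathbb B$ runs over balls of $\mathbb R^3$ and $f_{\mathbb B}$ is the average. Recall that $\|f\|_{BMO}\le\|f\|_\infty$ and $\|f\|_{BMO}\le C\|f\|_{H^{3/2}}$.

### Previously known results

Global weak solutions for large data were constructed by Bulíček–Málek [BM] and Mielke–Naumann [MN]. These works give neither smoothness nor uniqueness.

Local well-posedness holds in $H^2$ (Kosewski–Kubica [KK1]) and in $H^s$ for $s>d/2$ (Kosewski [K]). Cuvillier–Fanelli–Salguero [CFS] allow $b_0$ to vanish when $s>1+d/2$. For vanishing $b_0$, Fanelli–Granero-Belinchón [FG] proved blow-up in one dimension.

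The best global regularity theorem for (1) that I know remains that of Kosewski–Kubica [KK2]. It requires $\kappa>1/2$. Its hypothesis forces $\omega_+$ to be small and $\|\Delta U_0\|_2$ to be small relative to $\min(b_-,\omega_-)$; see Section 4. This account of the literature is from memory, as I could not run a search.

### New results

**Theorem 1.** Let $\kappa\ge1/2$ and $M\ge2$. There is $\varepsilon>0$, depending only on $M$, $\Omega$ and the coefficients, with the following property. Let $U_0$ be admissible with $\omega_+\le M\omega_-$ and $b_+\le Mb_-$. Assume one of:

* **(a)** $\kappa>\frac12$ and $\|v_0\|_{BMO}^2\le\varepsilon\, b_-(1+R)^{-1/(2\kappa-1)}$;
* **(b)** $\kappa=\frac12$, $R\le(1-\frac1M)\lambda$, and $\|v_0\|_{BMO}^2\le\varepsilon\, b_-$.

Then (1) has a unique global regular solution. It is smooth for $t>0$, and
$$\beta\le b\le\Big(\frac{\omega_+}{\omega_-}\Big)^{1/\kappa}\Big(\frac{b_+}{b_-}+\frac1M\Big)\beta,\qquad
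\|\nabla v\|_\infty\le \frac{C\|v_0\|_{BMO}\,e^{-\lambda\tau/2}}{\min(1,\sqrt\tau)},\tag{2}$$
where $C$ has the same dependence as $\varepsilon$.

Since $M$ is arbitrary, (a) allows **every** positive pair $\omega_0,b_0\in H^2$. All three $H^2$ norms may be arbitrarily large. Because no derivative of the data enters, discontinuous data can also be treated.

**Corollary 2.** Suppose the hypotheses of Theorem 1 hold, except that only $v_0\in BMO$ and $\omega_0,b_0\in L^\infty$. Then (1) has a solution that is smooth on $\Omega\times(0,\infty)$, satisfies (2), and converges weakly in $L^2$ to $U_0$ as $t\to0$.

Let $\psi=(\cos kx_3,\sin kx_3,0)$.

**Proposition 3 (sharpness).** Let $\kappa>0$, $v_0=A_0\psi$ with $A_0\neq0$, and let $\omega_0=\omega_\pm$, $b_0=b_\pm$ be constants. The solution is global. If $b\le K\beta$ for all $t$, then $\kappa\geq1/2$, and:

* if $\kappa=1/2$, then $K>R/\lambda$;
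* if $\kappa>1/2$, then $\|v_0\|^2_{BMO}\le C_K\,b_-(1+R)^{-1/(2\kappa-1)}$, with $C_K$ independent of the data.

Thus, for the conclusion (2), one cannot improve the range $\kappa\ge1/2$, the threshold $\lambda$ in (b), or the power of $1+R$ in (a).

Global regularity nevertheless extends below $1/2$. For $\kappa<1/2$, system (1) has the exact solution $U^*$ given by
$$v^*=\frac{A\,\psi}{k(1+t)},\quad \omega^*=\frac1{\kappa(1+t)},\quad b^*=\frac1{\kappa\nu k^2(1+t)^2},\qquad A=\Big(\frac{2(1-2\kappa)}{\kappa^2\kappa_4}\Big)^{1/2}.$$

**Theorem 4.** For every $\Omega$ and all $\nu,\kappa_1,\kappa_3,\kappa_4$ there is $\kappa_*<1/2$ with the following property. Let $0<\kappa<1/2$, and suppose that
$$\kappa>\kappa_*\qquad\text{or}\qquad \Big(\frac{L_3}{\max(L_1,L_2)}\Big)^2>1+\frac A2 .\tag{3}$$
Then there are $\varepsilon,C>0$ such that all admissible data with $\delta=\|U_0-U^*(0)\|_{H^2}\le\varepsilon$ have a unique global regular solution, and
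$$(1+t)\|v-v^*\|_{H^2}+\|\omega/\omega^*-1\|_{H^2}+\|b/b^*-1\|_{H^2}\le C\delta\qquad(t\ge0).$$

So the barrier $\kappa=1/2$ is crossed on every torus, and every $\kappa>0$ is reached on sufficiently elongated tori. The symmetry $U\mapsto(\Lambda v,\Lambda\omega,\Lambda^2b)(x,\Lambda t)$ turns these open sets into open sets of arbitrarily small or arbitrarily large data.

We do not claim regularity for arbitrary velocities, or for all small velocities when $\kappa<1/2$. Nor do we claim uniqueness in Corollary 2.

**Sources of ideas.** The pointwise bounds (4) below come from [MN, KK2]. Pairing a Carleson estimate with a $t^{-1/2}$ bound follows Koch–Tataru [KT] and Wang [W]. Localized energy estimates with a nonlocal pressure are in the spirit of Lemarié-Rieusset [LR] and Tolksdorf [T]. Section 5 uses a variant of the generalized principle of linearized stability (compare [PSZ]), which we prove directly.

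## 2. Tools

Let $\mathbb P$ be the Leray projection, $[\cdot]_\alpha$ the spatial Hölder seminorm, and $\mathcal O=\mathbb R^3\times(0,\infty)^2$. The first lemma is essentially known [KK1, KK2]. We include the argument because we need general coefficients and a continuation criterion.

**Lemma 5.** Admissible data have a unique maximal regular solution on some $[0,T^*)$. It is smooth for $t>0$, satisfies $\|\nabla U\|_\infty^2=O(t^{-1/2})$ as $t\to0$, and
$$\underline\omega\le\omega\le\overline\omega,\qquad b\ge\beta.\tag{4}$$
If $T^*<\infty$ and the values of $U$ stay in a compact subset of $\mathcal O$, then both $\|U\|_{H^2}$ and $\|\nabla U\|_\infty$ are unbounded as $t\uparrow T^*$.

*Proof.* Suppose $U$ takes values in a fixed compact subset of $\mathcal O$. For $j\ge1$ and $|\sigma|\le j$, Moser's product, composition and commutator inequalities give
$$\|[\partial^\sigma,\mu]\nabla U\|_2+\|\mu|Dv|^2\|_{H^{j-1}}\le C\|\nabla U\|_\infty\|U\|_{H^j},$$
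$$\|v\cdot\nabla U\|_{H^{j-1}}+\|(\omega^2,b\omega)\|_{H^{j-1}}\le C\|U\|_{H^j}.$$
Since $2\|Dz\|_2^2=\|\nabla z\|_2^2$ for solenoidal $z$, smooth solutions and Fourier–Galerkin approximations satisfy
$$\frac d{dt}\|U\|_{H^j}^2+c\|U\|_{H^{j+1}}^2\le C_j(1+\|\nabla U\|_\infty^2)\|U\|_{H^j}^2.\tag{5}$$

Take $j=2$ and use Agmon's inequality $\|\nabla U\|_\infty^2\le C\|U\|_{H^2}\|U\|_{H^3}$. This bounds the approximations in $L^\infty H^2\cap L^2H^3$ for a short time. Their time derivatives are then bounded in $L^\infty L^2\cap L^2H^1$. By interpolation, $\|U(t)-U(0)\|_\infty\le Ct^{1/4}$, so their values do stay in a compact subset of $\mathcal O$. Compactness gives a solution whose lifespan is bounded below in terms of $\|U_0\|_{H^2}$, $\omega_-$ and $b_-$.

Multiplying (5) by $t^{j-2}$ and using induction bounds $t^{j-2}\|U\|^2_{H^j}$ near $t=0$ for all $j\geq2$. This gives smoothness and, by Agmon's inequality, the bound on $\nabla U$.

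For two solutions, the $L^2$ estimate of the difference is
$$\frac d{dt}\|U^1-U^2\|_2^2\le C(1+\|\nabla U^1\|_\infty^2+\|\nabla U^2\|_\infty^2)\|U^1-U^2\|_2^2 .$$
Uniqueness follows. The maximum principle gives (4). The last assertion follows from the lifespan bound and (5) with $j=2$. ∎

We quote the De Giorgi–Nash estimate [LSU, Ch. III, §10].

**Lemma 6.** Let $\phi$ be a bounded smooth solution of $\phi_t+u\cdot\nabla\phi-\operatorname{div}(a\nabla\phi)=g$ on $\mathbb R^3\times[0,\frac12]$, with $\Lambda^{-1}\le a\le\Lambda$ and $|u|\le\Lambda$. Then
$$[\phi(\tfrac12)]_\alpha\le C(\|\phi\|_\infty+\|g\|_\infty),$$
where $\alpha\in(0,1)$ and $C$ depend only on $\Lambda$.

Define
$$w=w_{x_0,\rho}=(1+|x-x_0|^2/\rho^2)^{-2},\qquad \|f\|_w^2=\int_{\mathbb R^3}|f|^2w .$$
Note that $|\nabla w|\le C\rho^{-1}w$. In the next two lemmas the constants do not depend on the periods.

**Lemma 7 (pressure).** Let $q,F,z$ be smooth and periodic, with $\Delta q=\operatorname{div}\operatorname{div}F$ and $\operatorname{div}z=0$. Then
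$$\Big|\int_{\mathbb R^3} q\,z\cdot\nabla w\Big|\le C\rho^{-1}\|F\|_w\|z\|_w .$$

*Proof.* By scaling, take $x_0=0$ and $\rho=1$. Put $N=\|F\|_w$, so that $\|F\|_{L^2(\mathbb B_s)}\le2Ns^2$ for $s\ge1$. Let $\Phi(s)=\|q-q_{\mathbb B_s}\|_{L^2(\mathbb B_s)}$. By periodicity, $S=\sup_{s\ge1}s^{-2}\Phi(s)$ is finite.

Fix $\theta\in(0,\frac12)$ and $s\ge1$. Let $q_1=\Delta^{-1}\operatorname{div}\operatorname{div}(F1_{\mathbb B_{s/\theta}})$ on $\mathbb R^3$. By Plancherel, $\|q_1\|_2\le CN(s/\theta)^2$. The function $q-q_1$ is harmonic in $\mathbb B_{s/\theta}$, so the interior gradient estimate gives
$$\Phi(s)\le C\theta^{5/2}\Phi(s/\theta)+CN(s/\theta)^2 .$$
Hence $S\le C\theta^{1/2}S+CN\theta^{-2}$. Choosing $\theta$ small yields $S\le CN$.

It follows that $|q_{\mathbb B_{2s}}-q_{\mathbb B_s}|\le CNs^{1/2}$, and therefore $\|q-q_{\mathbb B_1}\|_{L^2(\mathbb B_{2^j})}\le CN2^{2j}$. Since $|\nabla w|^2/w\le C(1+|x|)^{-6}$,
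$$\int|q-q_{\mathbb B_1}|^2\frac{|\nabla w|^2}{w}\le CN^2\sum_{j\ge0}2^{-6j}2^{4j}\le CN^2 .$$
Now use $\int z\cdot\nabla w=0$ and the Cauchy–Schwarz inequality. ∎

**Lemma 8 (gradient bound).** Let $z,a,g$ be smooth and spatially periodic on $\mathbb R^3\times[0,\frac12]$. Suppose that either $z_t-\operatorname{div}(a\nabla z)=g$, or
$$z_t-2\mathbb P\operatorname{div}(aDz)=\mathbb Pg,\qquad\operatorname{div}z=0 .$$
Assume $\Lambda^{-1}\le a\le\Lambda$, $[a(t)]_\alpha\le\Lambda$ with $\alpha\in(0,1)$, and $\|g(t)\|_\infty\le\Lambda\|\nabla z(t)\|_\infty+G$. Then
$$\|\nabla z(\tfrac12)\|_\infty\le C(\Lambda,\alpha)(J+G),\qquad J=\sup_{t,x_0}\ \inf_{c\text{ constant}}\|z(t)-c\|_{w_{x_0,1}} .$$

*Proof.* We treat the vector case. The scalar case is the same without $\mathbb P$. For $j=1,2$, the operator $\nabla^je^{s\Delta}\mathbb P$ is convolution on $\mathbb R^3$ with a kernel bounded by $C(\sqrt s+|y|)^{-3-j}$. This is the Oseen kernel estimate [LR, Ch. 11].

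Fix $(x_0,t)$ and $\theta\in(0,\frac12)$, and put $t_1=(1-\theta)t$. Let $a_0(s)=a(x_0,s)$ and $\ell(s)=\int_s^ta_0$, which is comparable to $t-s$. With $F=2(a-a_0)Dz$, Duhamel's formula reads
$$z(t)=e^{\ell(t_1)\Delta}z(t_1)+\int_{t_1}^te^{\ell(s)\Delta}\mathbb P(\operatorname{div}F+g)(s)\,ds .$$
Differentiate at $x_0$. In the first term, subtract a constant and use Cauchy–Schwarz. In the integral, use $|F(y,s)|\le2\Lambda|y-x_0|^\alpha\|\nabla z(s)\|_\infty$. This gives
$$|\nabla z(x_0,t)|\le C(\theta t)^{-5/4}J+CG+C\int_{t_1}^t\big((t-s)^{\frac\alpha2-1}+(t-s)^{-\frac12}\big)\|\nabla z(s)\|_\infty ds .$$
Thus the finite quantity $S=\sup_tt^{5/4}\|\nabla z(t)\|_\infty$ satisfies $S\le C\theta^{-5/4}J+CG+C\theta^{\alpha/2}S$. Choose $\theta$ small. ∎

## 3. Proofs of Theorem 1 and Corollary 2

In the proof of Theorem 1, constants depend only on $M$, $\Omega$ and the coefficients. Put $\delta=\|v_0\|_{BMO}$.

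### Step 0. Change of variables

Since $\kappa\ge1/2$, the map $t\mapsto\tau$ is a diffeomorphism of $[0,\infty)$. We use $\tau$ as time and set
$$W=\frac\omega{\overline\omega},\quad B=\frac b\beta,\quad a=\frac BW,\quad u=\frac vm,\quad h=\frac{\overline\omega^{\,2}}\beta,\quad r=\min(1,\sqrt\tau).$$
By (4), $M^{-1}\le W\le1\le B$, so $a\ge1$. With $\mathcal L_i=\partial_\tau+u\cdot\nabla-\kappa_i\operatorname{div}(a\nabla\,\cdot)$, the system becomes
$$
\begin{gathered}
v_\tau+u\cdot\nabla v-2\nu\operatorname{div}(aDv)+\nabla q=0,\\
\mathcal L_1W=\kappa hW(1-W),\qquad \mathcal L_3B=h(1-W)B+f,\qquad f=\kappa_4\beta^{-1}a|Dv|^2 .
\end{gathered}\tag{6}
$$
Also $m^{-2}=h/\beta$, $\beta_\tau=-h\beta$, $h_\tau=-(2\kappa-1)h^2$ and $h(0)=R$.

Let $E=\delta^2e^{-\lambda\tau}/\beta$. We claim that for some $\eta>0$,
$$r^2h\le C,\qquad E\le C\varepsilon e^{-\eta\tau},\qquad r^2hE\le C\varepsilon r^{2\eta}.\tag{7}$$
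In case (b), $h=R$ and $\beta=b_-e^{-R\tau}$, so (7) is immediate.

In case (a), put $\gamma=1/(2\kappa-1)$ and $R'=R/\gamma$. Then
$$h=\frac{\gamma R'}{1+R'\tau},\qquad\beta=\frac{b_-}{(1+R'\tau)^{\gamma}},\qquad E\le C\varepsilon e^{-\lambda\tau}\Big(\frac{1+R'\tau}{1+R'}\Big)^\gamma .\tag{8}$$
This gives the first two bounds in (7), and hence the third for $\tau\ge1$. For $\tau\le1$, the third follows from
$$\frac{R'\tau}{1+R'\tau}\Big(\frac{1+R'\tau}{1+R'}\Big)^\gamma\le\Big(\frac{R'\tau}{1+R'}\Big)^{\min(1,\gamma)}\le\tau^{\min(1,\gamma)} .$$

Let $Z$ solve the linear problem $\mathcal L_3Z=f$, $Z(0)=0$. By Lemma 5, $\|f\|_\infty$ is integrable near $0$. So $Z$ is continuous up to $\tau=0$ and smooth for $\tau>0$. Put
$$\Gamma=\exp\int_0^\tau h\,(1-\underline\omega/\overline\omega)\,d\tau=\exp\int_0^t(\overline\omega-\underline\omega)\,dt\in\big[1,(\omega_+/\omega_-)^{1/\kappa}\big].$$
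Then $\mathcal L_3(B/\Gamma)\le f\le\mathcal L_3B$. The comparison principle gives
$$0\le Z\le B\le(\omega_+/\omega_-)^{1/\kappa}\,(b_+/b_-+Z).\tag{9}$$

**Bootstrap assumption.** Suppose that on $(0,T]$, inside the interval of existence,
$$B\le 2M^{1+1/\kappa},\qquad r\|u\|_\infty\le1,\qquad r^2\beta^{-1}\|\nabla v\|_\infty^2\le1.\tag{10}$$
By Lemma 5 this holds for small $T$. We will show that all three inequalities are strict if $\varepsilon$ is small, independently of $T$.

### Step 1. Hölder continuity of the viscosity

By (7), (9) and (10), the functions $a,W,B,Z$ are bounded by $C$. The right sides of the equations for $W,B,Z$ are bounded by $Cr^{-2}$.

Fix $\tau_0\in(0,T]$ and let $\rho=r(\tau_0)$. On $[\tau_0-\rho^2/2,\tau_0]$ we have $r\ge\rho/\sqrt2$. Rescale by
$$x=\rho y,\qquad\tau=\tau_0-\rho^2/2+\rho^2s,\qquad 0\le s\le\tfrac12 .\tag{11}$$
The rescaled drift and right sides are bounded by $C$. Lemma 6 and $W\ge1/M$ give
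$$[W]_\alpha+[B]_\alpha+[Z]_\alpha+[a]_\alpha\le Cr^{-\alpha}\quad\text{on }(0,T].\tag{12}$$

### Step 2. Localized energy

Let $\tau_0\le\min(1,T)$, $\rho=\sqrt{\tau_0}$, $w=w_{x_0,\rho}$, and $c=(v_0)_{\mathbb B_\rho(x_0)}$. Since $v_0$ has mean zero, $\|v_0\|_2\le C\delta$. Averages of $v_0$ over concentric balls of radii $s$ and $2s$ differ by at most $C\delta$. Therefore
$$|c|\le C\delta\log(e/\rho),\qquad\|v_0-c\|_w^2\le C\rho^3\delta^2\sum_{j\ge0}2^{-j}(1+j)^2\le C\rho^3\delta^2 .\tag{13}$$

The field $z=v-c$ solves $z_\tau+\nabla q=\operatorname{div}F$ with $F=2\nu aDz-z\otimes u$. Multiply by $zw$ and integrate over $\mathbb R^3$. Using Lemma 7, $\operatorname{div}u=0$ and $|u|\le\tau^{-1/2}$, we get
$$\frac12\frac d{d\tau}\|z\|_w^2+2\nu\|Dz\|_w^2\le C\rho^{-1}\big(\|\nabla z\|_w+\tau^{-1/2}\|z\|_w\big)\|z\|_w .$$
Since $\operatorname{div}z=0$, integration by parts gives
$$2\|Dz\|_w^2=\|\nabla z\|_w^2-\int(z\cdot\nabla z)\cdot\nabla w\ \ge\ \|\nabla z\|_w^2-C\rho^{-1}\|z\|_w\|\nabla z\|_w .$$
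Hence
$$\frac d{d\tau}\|z\|_w^2+\nu\|\nabla z\|_w^2\le C\ell\|z\|_w^2,\qquad\ell=\rho^{-2}+\rho^{-1}\tau^{-1/2}.$$
As $\int_0^{\tau_0}\ell=3$, Gronwall's inequality and (13) yield
$$\sup_{\tau\le\tau_0}\|v-c\|_w^2+\int_0^{\tau_0}\|\nabla v\|_w^2\,d\tau\le C\rho^3\delta^2 .\tag{14}$$

For all $\tau$, the ordinary energy identity, $a\geq1$ and Poincaré's inequality give
$$\|v(\tau)\|_2^2\le C\delta^2e^{-\lambda\tau}.\tag{15}$$

### Step 3. Pointwise bounds on the velocity

Apply Lemma 8 to $v$ in the variables (11). Its hypotheses hold with $G=0$, by (10) and (12). Moreover $J\le C\delta e^{-\lambda\tau_0/2}$, by (14) if $\tau_0\le1$ and by (15) if $\tau_0\ge1$. This proves the first of the bounds
$$r\|\nabla v\|_\infty\le C\delta e^{-\lambda\tau/2},\qquad\|v\|_\infty\le C\delta e^{-\lambda\tau/2}\log(e/r).\tag{16}$$
For $\tau\le1$, the second follows from the first together with (13) and (14). For $\tau\ge1$, it follows from $\|v\|_\infty\le C\|\nabla v\|_\infty$. Now (7) gives
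$$r^2\beta^{-1}\|\nabla v\|_\infty^2\le CE\le C\varepsilon e^{-\eta\tau},\qquad r^2\|u\|_\infty^2\le Cr^2hE\log^2(e/r)\le C\varepsilon .\tag{17}$$

### Step 4. The upper bound on $B$

Take $\tau_0,\rho,w$ as in Step 2. Test $\mathcal L_3Z=f$ with $Zw$ and use $Z\le C$:
$$\frac d{d\tau}\|Z\|_w^2\le C\ell\|Z\|_w^2+C\beta^{-1}\|\nabla v\|_w^2 .$$
Since $\beta$ decreases, (14) and (7) give $\|Z(\tau_0)\|_w^2\le C\rho^3\delta^2/\beta(\tau_0)\le C\varepsilon\rho^3$.

Compare $Z(x_0,\tau_0)$ with its average over $\mathbb B_{\theta\rho}(x_0)$, where $0<\theta<1$. By (12),
$$Z(x_0,\tau_0)\le C\theta^\alpha+C\theta^{-3/2}\varepsilon^{1/2}.$$
For $\tau\geq1$, the maximum principle and (17) give
$$\|Z(\tau)\|_\infty\le\|Z(1)\|_\infty+\int_1^\tau\|f\|_\infty\le\|Z(1)\|_\infty+C\varepsilon .$$
Choosing first $\theta$ and then $\varepsilon$ small, we obtain $Z\le1/M$ on $[0,T]$. By (9), the upper bound on $b$ in (2) holds. In particular $B\le M^{1/\kappa}(M+1/M)<2M^{1+1/\kappa}$.

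### Step 5. Conclusion

For small $\varepsilon$, Step 4 and (17) strictly improve (10). By continuity, (10) and its consequences hold on the whole interval of existence. The scalar case of Lemma 8, in the variables (11), gives
$$\|\nabla W\|_\infty+\|\nabla B\|_\infty\le C/r.\tag{18}$$
If $T^*$ were finite, $U$ would stay in a compact subset of $\mathcal O$, and $\nabla U$ would be bounded near $T^*$. This contradicts Lemma 5. Theorem 1 is proved. ∎

### Proof of Corollary 2

Mollify the data. This preserves the pointwise bounds and does not increase the BMO norm. Let $U^n$ be the resulting global solutions. By (2), (4), (16), (18), and induction on $j$ in (5), they are bounded in every $H^j$ on compact subintervals of $(0,\infty)$. A subsequence converges smoothly there to a solution $U$ satisfying (2).

For small $t$ we have $\|\nabla U^n\|_\infty\le Ct^{-1/2}$ and $\|v^n\|_2\le\|v_0\|_2$, with $C$ independent of $n$. So for each smooth test function $\varphi$,
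$$|\langle U^n(t)-U^n(0),\varphi\rangle|\le C_\varphi\Big(\sqrt t+\int_0^t\!\!\int\mu^n|Dv^n|^2\Big),$$
where the integral is needed only for the $b$ component. Hence $v(t)\rightharpoonup v_0$ and $\omega(t)\rightharpoonup\omega_0$ as $t\to0$. Since $\|v(t)\|_2\le\|v_0\|_2$, also $\|v(t)\|_2\to\|v_0\|_2$.

By the energy identity, the integral converges as $n\to\infty$ to $(\|v_0\|_2^2-\|v(t)\|_2^2)/(4\nu)$. This tends to $0$ with $t$. Thus $b(t)\rightharpoonup b_0$. ∎

## 4. Comparison with [KK2], and sharpness

The global hypothesis of [KK2] is $m(t)>C_*Z_0(t)$ for all $t\ge0$, with an unspecified constant $C_*$. Put $X=\|\Delta U_0\|_2$. From its definition, their function $Z_0$ satisfies
$$Z_0\ge|\Omega|\beta+\big(\underline\omega^{-1}+|\Omega|\beta\,\underline\omega^{-2}\big)Xe^{-c\tau}$$
with $c=c(\Omega)$. Their hypothesis therefore implies
$$\omega_+\le C/C_*,\qquad Xe^{-c\tau}\le (C/C_*)\min(\beta,\underline\omega).$$
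If $C_*$ is large, evaluation at $\tau=0$ shows that $\max b_0\le2\min b_0$ and $\max\omega_0\le2\min\omega_0$. Evaluation at $\tau=1$, with (8), gives
$$\|v_0\|_{BMO}^2\le CX^2\le CC_*^{-3}\,b_-(1+R)^{-1/(2\kappa-1)} .$$
The right side only increases when $b_-,\omega_+$ are replaced by the actual extrema. So, up to the value of $C_*$, their global theorem is contained in the case $M=2$ of Theorem 1(a).

**Proof of Proposition 3.** We have $\psi\cdot\nabla\psi=0$, $\Delta\psi=-k^2\psi$ and $|D\psi|^2=k^2/2$. Hence the solution has $v=\mathsf a(t)\psi$, $\omega=\overline\omega$ and $b=b(t)$, where
$$(\mathsf a^2)'=-\lambda\mu\,\mathsf a^2,\qquad b'=-b\omega+\tfrac12\kappa_4k^2\mu\,\mathsf a^2 .$$
It is global because $b\ge\beta$ and $b+\kappa_4\mathsf a^2/(4\nu)$ decreases. With $B=b/\beta$,
$$(\mathsf a^2)_\tau=-\lambda B\,\mathsf a^2,\qquad(\log B)_\tau=\tfrac12\kappa_4k^2\mathsf a^2/\beta .$$
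If $B\le K$, then $\mathsf a^2\ge A_0^2e^{-\lambda K\tau}$, and so
$$\tfrac12\kappa_4k^2A_0^2\int_0^{\tau(\infty)}e^{-\lambda K\tau}\beta^{-1}d\tau\le\log K .$$

* If $\kappa<1/2$, then $\tau(\infty)<\infty$ while $\int\beta^{-1}d\tau=\int_0^\infty dt/\overline\omega=\infty$. This is a contradiction.
* If $\kappa=1/2$, then $\beta=b_-e^{-R\tau}$, and convergence of the integral forces $\lambda K>R$.
* If $\kappa>1/2$, then by (8) the integral over $[1,2]$ is at least $c_K(1+R)^{1/(2\kappa-1)}/b_-$. Since $\|v_0\|_{BMO}\le|A_0|$, the claim follows. ∎

## 5. Proof of Theorem 4

In self-similar variables, $U^*$ is an equilibrium lying in a three-dimensional family of exact solutions governed by a Lotka–Volterra system. We show that this family attracts nearby solutions exponentially. A first integral then controls the motion along it.

### Step 1. Self-similar variables

By the symmetry $U\mapsto(\Lambda^{-1}v,\omega,\Lambda^{-2}b)(\Lambda x,t)$, we may assume $k=1$. Put
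$$s=\log(1+t),\quad V=(1+t)v,\quad\omega=(1+\zeta)\omega^*,\quad b=(1+n)b^*,\quad a=\frac{1+n}{1+\zeta}.$$
Let $d_1=\kappa_1/\nu$, $d_3=\kappa_3/\nu$, $d_4=\kappa\kappa_4$ and $\chi=\kappa^{-1}-2>0$. Then $d_4A^2=2\chi$, and (1) becomes
$$
\begin{aligned}
V_s&=V-\mathbb P(V\cdot\nabla V)+2\mathbb P\operatorname{div}(aDV),\\
\zeta_s&=-V\cdot\nabla\zeta+d_1\operatorname{div}(a\nabla\zeta)-\zeta-\zeta^2,\\
n_s&=-V\cdot\nabla n+d_3\operatorname{div}(a\nabla n)-(\chi+\zeta/\kappa)(1+n)+d_4a|DV|^2 .
\end{aligned}\tag{19}
$$
Write $V=A\psi+z$, with $z$ solenoidal and of mean zero, and let $Y=(z,\zeta,n)$. Then (19) reads $Y_s=LY+N(Y)$. With $\psi'=\partial_3\psi$, the linear part is
$$
LY=\begin{pmatrix}
(\Delta+1)z-A\mathbb P(\psi\cdot\nabla z+z_3\psi')+2A\mathbb P\operatorname{div}((n-\zeta)D\psi)\\
d_1\Delta\zeta-\zeta-A\psi\cdot\nabla\zeta\\
d_3\Delta n-A\psi\cdot\nabla n-(\chi+\kappa^{-1})\zeta+2d_4A\,D\psi:Dz
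\end{pmatrix}.
$$

Up to applying $\mathbb P$, the terms of $N$ have the forms
$$\operatorname{div}(g_1\nabla Y),\quad\operatorname{div}g_2,\quad g_0\nabla Y\nabla Y,\quad g_1\nabla Y,\quad g_2,$$
where $g_j(x,Y)$ is smooth and $O(|Y|^j)$ near $Y=0$. Since $H^2$ is an algebra and $H^2\cdot H^1\subset H^1$, for small $\|Y\|_{H^2}$ we have
$$\|N'(Y)\tilde Y\|_{H^1}\le C\big(\|Y\|_{H^2}\|\tilde Y\|_{H^3}+\|Y\|_{H^3}\|\tilde Y\|_{H^2}\big).\tag{20}$$

### Step 2. An invariant subspace with a first integral

Let $\mathcal C=\{(c_1\psi+c_2\psi',0,c_3):c_i\in\mathbb R\}$. By (19), $L+N$ maps a neighbourhood of $0$ in $\mathcal C$ into $\mathcal C$. Hence so do $L$ and $N$ separately.

On this neighbourhood write $V=A\sqrt X\,\psi(x_3+\phi)$. The system becomes
$$X_s=-2nX,\qquad n_s=\chi(1+n)(X-1),\qquad\phi_s=0 .$$
It has the smooth first integral
$$\mathcal H=n-\log(1+n)+\tfrac\chi2(X-1-\log X)+\phi^2 .$$
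For small $y\in\mathcal C$, $\mathcal H(y)$ is comparable to $|y|^2$, and $|\nabla\mathcal H(y)|\le C|y|$.

Let $Q$ be the $L^2$-orthogonal projection onto $\mathcal C^\perp$. It commutes with $\Delta$ and with horizontal translations.

### Step 3. Transverse spectral stability

**Lemma 9.** For a suitable $\kappa_*<1/2$, condition (3) implies that $QL$ on the complexification of $\mathcal C^\perp$ has no eigenvalue $\sigma$ with $\operatorname{Re}\sigma\ge0$.

*Proof.* Suppose $LY-\sigma Y\in\mathcal C$, with $Y\perp\mathcal C$, $Y\ne0$ and $\operatorname{Re}\sigma\ge0$. The coefficients depend only on $x_3$. So we may assume $Y=e^{i\xi\cdot(x_1,x_2)}\hat Y(x_3)$ for a single horizontal frequency $\xi$. Either $\xi=0$, or $|\xi|\ge L_3/\max(L_1,L_2)\ge1$.

Testing the second equation with $\bar\zeta$ gives $\zeta=0$. Test the first with $\bar z$ and the third with $\bar n/d_4$, add, and take real parts. The coupling terms cancel, leaving
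$$\operatorname{Re}\sigma\Big(\|z\|_2^2+\frac{\|n\|_2^2}{d_4}\Big)+\|\nabla z\|_2^2-\|z\|_2^2+\frac{d_3}{d_4}\|\nabla n\|_2^2=-A\operatorname{Re}\int z_3\,\psi'\cdot\bar z .\tag{21}$$

*Case 1: $\xi=0$.* Incompressibility and the zero mean give $z_3=0$. By (21) and Poincaré's inequality, $n$ is constant and $z$ contains only the frequencies $\pm1$. Orthogonality to $\mathcal C$ then gives $n=0$ and
$$z=c_1\tilde\psi+c_2\tilde\psi',\qquad\tilde\psi=(\cos x_3,-\sin x_3,0).$$
The third equation says that
$$2D\psi:Dz=\psi'\cdot\partial_3z=-c_1\cos2x_3+c_2\sin2x_3$$
is constant. So $Y=0$, a contradiction.

*Case 2: $|\xi|^2>1+A/2$.* Since $\psi'$ is a horizontal unit vector, the right side of (21) is at most $\frac A2\|z\|_2^2$. Also $\|\nabla z\|_2\ge|\xi|\|z\|_2$ and $\|\nabla n\|_2\geq|\xi|\|n\|_2$. So again $Y=0$.

These two cases prove the lemma under the second alternative in (3). As $\kappa\uparrow1/2$ we have $A\to0$. The set of frequencies is discrete, so for $\kappa$ near $1/2$ Case 2 covers all $|\xi|>1$. One case remains.

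*Case 3: $|\xi|=1$ and $A$ small.* A rotation about the $x_3$ axis, combined with a translation in $x_3$, preserves $\psi$. So we may take $\xi=(1,0)$. On pairs $(z,n)$ with this frequency, write $L=L_0+AL_1$, where
$$L_0(z,n)=\big((\Delta+1)z,\ d_3\Delta n\big),$$
$$L_1(z,n)=\Big(\mathbb P\big[-\psi\cdot\nabla z-z_3\psi'+\partial_3(n\psi')+(\psi'\cdot\nabla n)\mathbf e_3\big],\ -\psi\cdot\nabla n+d_4\psi'\cdot(\partial_3z+\nabla z_3)\Big).$$
The kernel of the self-adjoint operator $L_0$ consists of the pairs $Y_0=(e^{ix_1}(0,p_2,p_3),0)$. Let $P$ be the orthogonal projection onto it. On the complement, $L_0\le-\min(1,d_3)$. So there $(\sigma-L_0)^{-1}:L^2\to H^2$ is bounded uniformly for $\operatorname{Re}\sigma\ge0$.

For $z=e^{ix_1}(0,p_2,p_3)$,
$$\psi\cdot\nabla z+z_3\psi'=\nabla(ip_3e^{ix_1}\sin x_3)+(ip_2+p_3)e^{ix_1}\cos x_3\,\mathbf e_2 .$$
Therefore
$$L_1Y_0=-e^{ix_1}\big((ip_2+p_3)\cos x_3\,\mathbf e_2,\ \ id_4p_3\sin x_3\big).$$
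In particular $PL_1P=0$. The operator $-L_0^{-1}$ multiplies these two components by $1$ and $1/(2d_3)$ respectively. Applying $L_1$ again and averaging in $x_3$, we find in the coordinates $(p_2,p_3)$
$$\mathsf T:=-PL_1L_0^{-1}L_1P=\begin{pmatrix}-\frac12&\frac i2\\[2pt]0&-\frac{d_4}{4d_3}\end{pmatrix}.$$

Now split the eigenfunction as $Y=Y_0+Y_1$ with $Y_0=PY$. Then
$$(\sigma-L_0)Y_1=A(I-P)L_1Y,\qquad\sigma Y_0=APL_1Y_1 .$$
For small $A$, the first equation gives $\|Y_1\|_{H^2}\le CA|Y_0|$. So we may normalize $|Y_0|=1$, and the second equation gives $|\sigma|\le CA^2$. Returning to the first, $Y_1=-AL_0^{-1}L_1Y_0+O(A^2)$ in $H^2$. Hence
$$A^{-2}\sigma Y_0=\mathsf TY_0+O(A).$$
If such eigenvalues existed along a sequence $\kappa\uparrow1/2$, a subsequential limit would give an eigenvalue of $\mathsf T$, with $d_4=\kappa_4/2$, having nonnegative real part. But both eigenvalues of $\mathsf T$ are negative. This proves the existence of $\kappa_*$. ∎

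### Step 4. The linear estimate

On $\mathcal C^\perp$, the operator $QL$ equals $\operatorname{diag}(1,d_1,d_3)\Delta$ plus an operator bounded from $H^{j+1}$ to $H^j$ for each $j\ge0$. So it has compact resolvent and generates an analytic semigroup on $L^2$. By Lemma 9, this semigroup has norm at most $Ce^{-2\eta s}$ for some $\eta>0$.

Let $\Xi_s=QL\Xi+g$ in $\mathcal C^\perp$ on $[0,S]$. Duhamel's formula and Young's inequality give
$$\|e^{\eta s}\Xi\|_{L^2L^2}\le C\big(\|\Xi(0)\|_2+\|e^{\eta s}g\|_{L^2L^2}\big).$$
The $H^2$ energy estimate and interpolation give
$$\frac d{ds}\|\Xi\|_{H^2}^2+2\eta\|\Xi\|_{H^2}^2+c\|\Xi\|_{H^3}^2\le C\|\Xi\|_2^2+C\|g\|_{H^1}^2 .$$
Combining the two, with $C$ independent of $S$,
$$\|e^{\eta s}\Xi\|_{L^\infty H^2}+\|e^{\eta s}\Xi\|_{L^2H^3}\le C\big(\|\Xi(0)\|_{H^2}+\|e^{\eta s}g\|_{L^2H^1}\big).\tag{22}$$

### Step 5. The nonlinear argument

Split the solution given by Lemma 5 as $Y=y+\Xi$, where $\Xi=QY$ and $y\in\mathcal C$. Initially $|y|+\|\Xi\|_{H^2}\le C\delta$. Suppose that $|y|+\|\Xi\|_{H^2}\le\theta$ on $[0,S]$, with $\theta$ small.

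Since $Ly$ and $N(y)$ lie in $\mathcal C$,
$$\Xi_s=QL\Xi+Q\big(N(y+\Xi)-N(y)\big).$$
By (20) and the equivalence of norms on $\mathcal C$,
$$\|N(y+\Xi)-N(y)\|_{H^1}\le C\theta\|\Xi\|_{H^3}.$$
Fix $\theta$ small enough to absorb this term in (22). Then
$$\sup_{s\le S}e^{\eta s}\|\Xi\|_{H^2}+\int_0^S\|\Xi\|_{H^3}\,ds\le C\delta .$$

The other component satisfies $y_s=Ly+N(y)+O(\|\Xi\|_{H^3})$. Because $\mathcal H$ is a first integral of the unperturbed equation,
$$\Big|\frac d{ds}\mathcal H(y)\Big|\le C|y|\,\|\Xi\|_{H^3}.$$
Hence $\sup|y|^2\le C\delta^2+C\delta\sup|y|$, which gives $\sup|y|\le C\delta$.

Thus $|y|+\|\Xi\|_{H^2}\le C\delta<\theta$ on $[0,S]$ if $\delta$ is small. By continuity, this holds throughout the interval of existence. On bounded time intervals it bounds $U$ in $H^2$ and keeps its values in a compact subset of $\mathcal O$. By Lemma 5 the solution is global, and $\|Y\|_{H^2}\le C\delta$ is the asserted estimate. ∎

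## References

* **[BM]** M. Bulíček, J. Málek, *Large data analysis for Kolmogorov's two-equation model of turbulence*, Nonlinear Anal. Real World Appl. 50 (2019).
* **[CFS]** O. Cuvillier, F. Fanelli, E. Salguero, *Well-posedness of the Kolmogorov two-equation model of turbulence in optimal Sobolev spaces*, J. Evol. Equ. 23 (2023).
* **[FG]** F. Fanelli, R. Granero-Belinchón, *Well-posedness and singularity formation for the Kolmogorov two-equation model of turbulence in 1-D*, J. Dynam. Differential Equations.
* **[K]** P. Kosewski, *Local well-posedness of Kolmogorov's two-equation model of turbulence in fractional Sobolev spaces*, arXiv (2022).
* **[KK1]** P. Kosewski, A. Kubica, *Local in time solution to Kolmogorov's two-equation model of turbulence*, Monatsh. Math. 198 (2022).
* **[KK2]** P. Kosewski, A. Kubica, *Global in time solution to Kolmogorov's two-equation model of turbulence with small initial data*, arXiv (2019); Results Math. 77 (2022).
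* **[KT]** H. Koch, D. Tataru, *Well-posedness for the Navier–Stokes equations*, Adv. Math. 157 (2001).
* **[LR]** P. G. Lemarié-Rieusset, *Recent Developments in the Navier–Stokes Problem*, Chapman & Hall/CRC, 2002.
* **[LSU]** O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.
* **[MN]** A. Mielke, J. Naumann, *On the existence of global-in-time weak solutions and scaling laws for Kolmogorov's two-equation model for turbulence*, ZAMM 102 (2022).
* **[PSZ]** J. Prüss, G. Simonett, R. Zacher, *On convergence of solutions to equilibria for quasilinear parabolic problems*, J. Differential Equations 246 (2009).
* **[T]** P. Tolksdorf, *A non-local approach to the generalized Stokes operator with bounded measurable coefficients*, arXiv (2020).
* **[W]** C. Wang, *Well-posedness for the heat flow of harmonic maps and the liquid crystal flow with rough initial data*, Arch. Ration. Mech. Anal. 200 (2011).
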